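\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[A direct proof of the asymptotic stability of the peakon]{A direct proof of the asymptotic stability of the Camassa-Holm peakon with application to the antipeakon-peakon profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Molinet's theorem on the asymptotic stability of the Camassa-Holm peakon, for data whose momentum density changes sign at most once, from negative to positive. The proof follows the two conserved densities $(u\pm u_x)^2$ along characteristics. It needs neither a limiting solution nor a rigidity theorem, and the sign condition serves only to guarantee global existence. The same argument applies to well-ordered trains of antipeakons and peakons.
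\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to give an elementary proof of the asymptotic stability theorems of Molinet \cite{M2} for the Camassa-Holm equation \cite{CH}
\[
u_t-u_{txx}=-3uu_x+2u_xu_{xx}+uu_{xxx}.
\]
Set $\varphi(x)=e^{-|x|}$ and $\varphi_c=c\varphi$. We work with the nonlocal form
\begin{equation}\label{CH}
u_t+uu_x+h_x=0,\qquad h=\tfrac12\varphi*\bigl(u^2+\tfrac12u_x^2\bigr),
\end{equation}
and with the two invariants
\[
E=\int_\R(u^2+u_x^2)\,dx,\qquad F=\int_\R u(u^2+u_x^2)\,dx .
\]
The solutions $\varphi_c(x-ct)$ are the peakons ($c>0$) and the antipeakons ($c<0$).

Orbital stability is due to Constantin and Strauss \cite{CS} for one peakon, and to El Dika and Molinet \cite{EM1,EM2} for ordered trains. Molinet proved asymptotic stability first for a non negative momentum density $u-u_{xx}$ \cite{M1}, and then under Hypothesis \ref{hyp} below \cite{M2}. His proofs follow the scheme of Martel and Merle \cite{MM}. One bounds the momentum density near the bump, extracts a limiting solution, shows that it is localized and has non negative momentum, and identifies it by a rigidity theorem. This scheme has since been applied to other peakon equations \cite{M3,P} and to smooth solitons \cite{CLLW}. A different route, through inverse spectral theory, was taken by Eckhardt and Teschl \cite{ET}, who obtained a splitting into peakons for the isospectral flow of finite signed measures.

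We argue on the solution itself. The squared $H^1$-distance from $u(t)$ to the peakon with crest $(x,u(t,x))$ is the sum of
\[
D_-(t,x)=\int_{-\infty}^x(u-u_x)^2\qquad\text{and}\qquad D_+(t,x)=\int_x^{+\infty}(u+u_x)^2 .
\]
We subtract from $D_\pm$ their parts far from the bump, which converge by monotonicity. Along a characteristic lying in the bump, what remains of $D_-$ decays exponentially and what remains of $D_+$ grows at most exponentially. If the characteristic is released just ahead of the crest at a suitable late time, the second remainder is initially very small. The characteristic then stays in the bump until the first remainder is small too, and at that moment $u$ is locally almost a peakon.

Several ingredients come from earlier work. The splitting of the distance into $D_-$ and $D_+$ is that of \cite{CS}. Identity \eqref{hQ} is the computation behind the bound $h\pm h_x\ge u^2/2$ used in the study of wave breaking \cite{C,B}. Lemma \ref{mono} is a one-sided variant of the monotonicity formulas of \cite{MM,EM1,M1}. The rigidity proof of \cite{M1} follows a characteristic on which $D_+=0$, and ours are approximate substitutes for it. Decay behind the crest and growth ahead of it were found for the linearized equation by Natali and Pelinovsky \cite{NP}. Recently Chen and Qiao \cite{CQ} used one-sided moments with the same opposite monotonicities, together with a moving boundary ahead of the bump, to prove orbital stability for the $b$-family with momentum of one sign. What is new here, to our knowledge, is the argument of Section \ref{sec4}, which turns this structure into convergence.

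\subsection{Statement of the results}
Let $\M$ be the space of finite Radon measures on $\R$, and let $Y=\{v\in H^1(\R):v-v_{xx}\in\M\}$.

\begin{hypothesis}\label{hyp}
The negative and positive parts of $m_0=u_0-u_{0,xx}$ satisfy $\supp m_0^-\subset(-\infty,x_0]$ and $\supp m_0^+\subset[x_0,+\infty)$ for some $x_0\in\R$.
\end{hypothesis}

For such $u_0\in Y$, we denote by $u$ the solution of \eqref{CH} on $\R_+$ given by Proposition \ref{wp}.

\begin{theorem}\label{main}
There are absolute constants $C_0>0$ and $0<\eta\le2^{-10}$ with the following property. Let $0<\theta<c$, and let $u_0\in Y$ satisfy Hypothesis \ref{hyp} and
\begin{equation}\label{small}
\|u_0-\varphi_c\|_{H^1}\le\eta\,c\,(\theta/c)^2 .
\end{equation}
Then there are $c^*>0$, with $|c^*-c|\le C_0(c\|u_0-\varphi_c\|_{H^1})^{1/2}\le\theta/32$, and a $C^1$-function $x:\R\to\R$ such that, as $t\to+\infty$,
\begin{gather*}
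\dot x(t)\to c^*,\qquad u(t,\cdot+x(t))\rightharpoonup\varphi_{c^*}\ \text{ in }H^1(\R),\\
\|u(t)-\varphi_{c^*}(\cdot-x(t))\|_{H^1(|x|>\theta t)}\to0 .
\end{gather*}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.2]{M2}, where $c$ is fixed and the smallness condition reads $\|u_0-\varphi_c\|_{H^1}\le\eta'(\theta/c)^8$: take $\eta'=\eta\min(1,c)$. The factor $c$ is dictated by scaling. Without it, $u_0=0$ would be admissible for small $c$. Moreover, the proof applies to every global Lipschitz solution in the sense of Section \ref{sec2}, whatever the sign of its momentum density.
\end{remark}

For trains we recover \cite[Theorem 1.3]{M2}.

\begin{theorem}\label{train}
Let $c_1<\dots<c_k<0<c_{k+1}<\dots<c_N$, $0<\theta<\min_j|c_j|$ and $\epsilon>0$. There are $\delta_1,L_0>0$ with the following property. Let $u_0\in Y$ satisfy Hypothesis \ref{hyp} and
\begin{equation}\label{smalltrain}
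\Bigl\|u_0-\sum_{j=1}^N\varphi_{c_j}(\cdot-z_j)\Bigr\|_{H^1}\le\delta_1,\qquad\text{where } z_{j+1}-z_j\ge L_0 .
\end{equation}
Then there are $c_1^*<\dots<c_k^*<0<c_{k+1}^*<\dots<c_N^*$, with $|c_j^*-c_j|\le\epsilon$, and $C^1$-functions $x_j$ such that, as $t\to+\infty$,
\begin{gather}
\dot x_j(t)\to c_j^*,\qquad u(t,\cdot+x_j(t))\rightharpoonup\varphi_{c_j^*}\ \text{ in }H^1(\R),\label{weak}\\
\Bigl\|u(t)-\sum_{j=1}^N\varphi_{c_j^*}(\cdot-x_j(t))\Bigr\|_{H^1(|x|>\theta t)}\to0 .\label{strong}
\end{gather}
\end{theorem}

Section \ref{sec2} recalls global existence and derives the conservation laws. Section \ref{sec3} contains the monotonicity formula and shows that the energy vanishes between the bumps. Section \ref{sec4} proves that each bump converges to a peakon, and Section \ref{sec5} concludes. The only result on \eqref{CH} that we quote for Theorem \ref{main} is global existence. For Theorem \ref{train} we also quote the orbital stability of trains, as does \cite{M2}.

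\section{Global well-posedness and conservation laws}\label{sec2}

\begin{proposition}[Wahl\'en \cite{W}]\label{wp}
If $u_0\in Y$ satisfies Hypothesis \ref{hyp}, then \eqref{CH} has a unique solution $u\in C(\R_+;H^1)\cap C^1(\R_+;L^2)$ with $u(0)=u_0$ and $u-u_{xx}\in L^\infty_{loc}(\R_+;\M)$.
\end{proposition}

We call \emph{global Lipschitz solution} any distributional solution $u\in C(\R_+;H^1)$ of \eqref{CH} such that $u_x$ is bounded on $[0,T]\times\R$ for every $T$. The solution above is one, because $|u_x|\le\frac12\|u-u_{xx}\|_\M$. From now on $u$ is any global Lipschitz solution. This class is invariant under the scaling $u\mapsto\lambda u(\lambda t,x)$, $\lambda>0$, and the reflection $u\mapsto-u(t,-x)$. By \eqref{CH}, $u$ is Lipschitz on each strip $[0,T]\times\R$. Through every point there passes a unique \emph{characteristic}, that is, a $C^1$-solution of $\dot q=u(t,q)$.

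Omitting the variable $t$, we set $\rho_\pm=(u\pm u_x)^2$ and
\[
D_\pm(x)=\int_{\pm(y-x)>0}\rho_\pm(y)\,dy,\qquad
Q_\pm(x)=\int_{\pm(y-x)>0}e^{-|x-y|}\rho_\pm(y)\,dy .
\]
Since $\rho_\pm=u^2+u_x^2\pm(u^2)_x$, we have
\begin{equation}\label{ab}
\int_a^b\rho_\pm=\|u\|_{H^1(a,b)}^2\pm\bigl(u^2(b)-u^2(a)\bigr).
\end{equation}
In particular $\int_\R Q_\pm=\int_\R\rho_\pm=E$. We also have $0\le Q_\pm\le D_\pm\le E$ and $|u|\le\sqrt E$.

The function $v=u-u(x)\varphi(\cdot-x)$ vanishes at $x$, and $(v\pm v_y)^2=\rho_\pm$ for $\pm(y-x)>0$. Applying \eqref{ab} to $u$ and to $v$ on each side of $x$, we obtain
\begin{gather}
D_-(x)+D_+(x)=E-2u^2(x)=\|u-u(x)\varphi(\cdot-x)\|_{H^1}^2,\label{dist}\\
\|u-u(x)\varphi(\cdot-x)\|^2_{H^1(x-K,x+K)}\le e^K\bigl(Q_-(x)+Q_+(x)\bigr),\qquad K>0.\label{locdist}
\end{gather}
Finally, integrating the term $(u^2)_y$ in $Q_\pm$ by parts gives
\begin{equation}\label{hQ}
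u^2+Q_\pm=\int_{\pm(y-x)>0}e^{-|x-y|}(2u^2+u_y^2)\,dy=2(h\pm h_x).
\end{equation}

\begin{lemma}\label{cons}
If $\psi$ is bounded and Lipschitz on $[0,T]\times\R$, then $\int\psi\rho_\pm\,dx$ is absolutely continuous on $[0,T]$ and
\begin{equation}\label{test}
\frac d{dt}\int_\R\psi\rho_\pm=\int_\R\psi_t\rho_\pm+\psi_x\,u(\rho_\pm+Q_\pm).
\end{equation}
The quantities $E$ and $F$ are constant, and along every characteristic
\begin{equation}\label{char}
\frac d{dt}D_\pm(t,q(t))=\pm(uQ_\pm)(t,q(t)).
\end{equation}
\end{lemma}

\begin{proof}
Since $h_{xx}=h-u^2-\frac12u_x^2$, the function $w=u_x$ solves $w_t+uw_x=u^2-\frac12w^2-h$. As $u$ is Lipschitz and $w$ is bounded, we may multiply this equation by $2w$ (mollify in $x$ and use the commutator lemma \cite[Lemma II.1]{DL}). Thus
\[
(u_x^2)_t+(uu_x^2)_x=2u_x(u^2-h),\qquad (u^2)_t+u(u^2)_x=-2uh_x,
\]
the second identity being \eqref{CH} multiplied by $2u$. Their sum is
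\[
(u^2+u_x^2)_t+(uu_x^2+2uh)_x=0 .
\]
Adding to it $\pm\partial_x$ of the second identity and using \eqref{hQ}, we get
\[
\partial_t\rho_\pm+\partial_x\bigl(u(\rho_\pm+Q_\pm)\bigr)=0 .
\]
The density and the flux belong to $C(\R_+;L^1)$, so \eqref{test} follows by truncating and mollifying $\psi$.

The choice $\psi=1$ shows that $E$ is constant. Next take $\psi=u$. We have $F=\int u\rho_+$, $4(u_t+uu_x)=Q_--Q_+$ and $4uu_x=\rho_+-\rho_-$. Hence $4\dot F=\int(Q_-\rho_+-Q_+\rho_-)$, which vanishes by Fubini's theorem.

Finally, let $\psi$ be $0$ for $x\le q(t)$, $1$ for $x\ge q(t)+r$, and affine in $x$ in between. The right-hand side of \eqref{test} is
\[
\frac1r\int_q^{q+r}\bigl((u-u(t,q))\rho_\pm+uQ_\pm\bigr)\,dx .
\]
As $r\to0$ it tends to $(uQ_\pm)(t,q)$, locally uniformly in $t$. Using $\psi$ for $\rho_+$ and $1-\psi$ for $\rho_-$, we obtain \eqref{char}.
\end{proof}

We will twice need to glue $C^1$-curves $q_n$, $n\in\mathbb N$, each defined for $|t-n|\le1$, $t\ge 0$. With $\chi(s)=3s^2-2s^3$, the \emph{glued curve}
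\[
X(t)=q_n(t)+\chi(t-n)\bigl(q_{n+1}(t)-q_n(t)\bigr),\qquad n\le t\le n+1,
\]
is of class $C^1$. On $[n,n+1]$ it lies between $q_n$ and $q_{n+1}$, and for any $c\in\R$,
\begin{equation}\label{glue}
|\dot X-c|\le\max\bigl(|\dot q_n-c|,|\dot q_{n+1}-c|\bigr)+2|q_{n+1}-q_n| .
\end{equation}

\section{Monotonicity results}\label{sec3}
Given a locally Lipschitz curve $z(t)$, we split $D_\pm(t,z(t))=I_\pm(t)+J_\pm(t)$, where
\[
I_\pm=\int_{\pm(x-z)>0}\bigl(1-e^{-|x-z|/2}\bigr)\rho_\pm\,dx,\qquad
J_\pm=\int_{\pm(x-z)>0}e^{-|x-z|/2}\rho_\pm\,dx .
\]

\begin{lemma}\label{mono}
Fix a sign $\pm$ and $\sigma>0$. Suppose that, on some time interval, $\dot z\ge\sigma$ and $u(t,x)\le\sigma/4$ for $0\le\pm(x-z(t))\le d(t)$, where $d(t)\in[0,+\infty]$. Then, almost everywhere on this interval,
\[
\pm\dot I_\pm+\frac\sigma8J_\pm\le E^{3/2}e^{-d/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{test},
\[
\pm\dot I_\pm=\frac12\int_{\pm(x-z)>0}e^{-|x-z|/2}\bigl((u-\dot z)\rho_\pm+uQ_\pm\bigr)\,dx .
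\]
On this half-line $u\le\sigma/4+\sqrt E\,\mathbf 1_{|x-z|>d}$. Since $\int_0^se^{-r/2}e^{r-s}\,dr\le2e^{-s/2}$, Fubini's theorem gives $\int_{\pm(x-z)>0}e^{-|x-z|/2}Q_\pm\le2J_\pm$. Therefore
\[
\pm\dot I_\pm\le\frac12\Bigl(\frac\sigma4-\sigma+\frac\sigma2\Bigr)J_\pm+\frac12\sqrt E\,e^{-d/2}\int_\R(\rho_\pm+Q_\pm),
\]
which is the claim.
\end{proof}

It follows that no energy remains in a widening region that travels to the right and in which $u$ is small from above.

\begin{lemma}\label{gap}
Let $\sigma,\nu>0$ and let $\alpha,\beta$ be $C^1$-functions such that, for large $t$,
\[
\dot\alpha\ge2\sigma,\qquad\dot\beta\ge\dot\alpha+\nu,\qquad u(t,\cdot)\le\sigma/4\ \text{ on }[\alpha(t),\beta(t)].
\]
We also allow $\beta\equiv+\infty$, in which case the second condition is dropped. Then
\[
\lim_{K\to+\infty}\ \limsup_{t\to+\infty}\|u(t)\|_{H^1(\alpha(t)+K,\,\beta(t)-K)}=0 .
\]
\end{lemma}

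\begin{proof}
Fix $K>0$. For $s$ large and $b\ge\alpha(s)$, set
\[
z(t)=\max\{\alpha(t),\,b+\sigma(t-s)\},\qquad t\ge s .
\]
Then $z(s)=b$, $\sigma\le\dot z\le\dot\alpha$, and $z(t)=\alpha(t)$ for large $t$. Note also that
\[
I_+(s)\le D_+(s,b),\qquad I_+(t)\ge D_+(t,z(t)+K)-Ee^{-K/2}.
\]
If $\beta$ is finite, we take $b=\beta(s)-K$ and integrate Lemma \ref{mono} with $d(t)=K+\nu(t-s)$. This yields
\[
\limsup_{t\to+\infty}D_+(t,\alpha(t)+K)\le D_+(s,\beta(s)-K)+Ce^{-K/2},
\]
with $C$ depending only on $E$ and $\nu$. If $\beta\equiv+\infty$, we get the same bound by taking $d=+\infty$ and letting $b\to+\infty$. Passing to the lower limit in $s$, we find
\[
\limsup_{t\to+\infty}\int_{\alpha+K}^{\beta-K}\rho_+\le Ce^{-K/2}.
\]
At each time there is $a\in[\alpha+K,\alpha+2K]$ with $u^2(t,a)\le E/K$. For large $t$, \eqref{ab} on $(a,\beta-K)$ then gives
\[
\|u(t)\|^2_{H^1(\alpha+2K,\,\beta-2K)}\le\int_{\alpha+K}^{\beta-K}\rho_++\frac EK ,
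\]
and the lemma follows.
\end{proof}

\section{Properties of the solution near a bump}\label{sec4}
We now show that a bump which keeps roughly the shape of a peakon, in the uniform norm, converges to a peakon.

\begin{proposition}\label{bump}
Let $c,\nu>0$ and let $\xi$ be a $C^1$-function such that, for large $t$,
\[
\dot\xi(t)\ge\frac{4c}5,\qquad|u(t,x)-\varphi_c(x-\xi(t))|\le\frac c{30}\quad\text{for }|x-\xi(t)|\le\nu t .
\]
Then there are $c^*>0$ and a $C^1$-function $X:\R\to\R$ such that $|X-\xi|\le2$ for large $t$ and, as $t\to+\infty$,
\[
\dot X(t)\to c^*,\qquad u(t,\cdot+X(t))\to\varphi_{c^*}\ \text{ in }H^1_{loc}(\R).
\]
\end{proposition}

\begin{proof}
By scaling we may assume $c=1$. All times below are large. Set $z_\pm=\xi\pm2$ and $W(t)=[z_-(t),z_+(t)]$. Since $0.135<e^{-2}<0.136$, we have
\begin{equation}\label{bounds}
\tfrac1{10}\le u\le2\ \text{ on }W(t),\qquad|u|\le\tfrac15\ \text{ for }2\le|x-\xi(t)|\le\nu t .
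\end{equation}

\medskip\noindent
\emph{Step 1. The far parts converge.} Let $I_+,J_+$ be associated with $z_+$, and $I_-,J_-$ with $z_-$. Lemma \ref{mono}, with $\sigma=4/5$ and $d=\nu t-2$, gives
\begin{equation}\label{IJ}
\pm\dot I_\pm+\tfrac1{10}J_\pm\le g,\qquad g(t)=E^{3/2}e^{1-\nu t/2}.
\end{equation}
The functions $\pm I_\pm+\int_t^\infty g$ are thus non increasing and bounded. Hence $I_\pm$ have limits $I_\pm^\infty$, and $\dot I_\pm$ and $J_\pm$ are integrable near $+\infty$. In particular
\[
\varepsilon_n:=\int_{n/2}^{+\infty}\bigl(J_++|\dot I_+|+g\bigr)\,dt\longrightarrow0\qquad\text{as }n\to\infty .
\]

\medskip\noindent
\emph{Step 2. Two differential inequalities for the near parts.} For $x\in W(t)$, set $A_\pm(t,x)=D_\pm(t,x)-I_\pm(t)$, that is,
\[
A_+=\int_x^{z_+}\rho_++J_+,\qquad A_-=\int_{z_-}^x\rho_-+J_- .
\]
Comparing the weights, and recalling that $W(t)$ has length $4$, we see that
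\begin{equation}\label{AQ}
Q_\pm\le A_\pm,\qquad A_-\le e^4(Q_-+J_-).
\end{equation}
Let $\kappa=e^{-4}/10$. As long as a characteristic stays in $W(t)$, \eqref{char} and \eqref{bounds}--\eqref{AQ} show that along it
\begin{align}
\frac d{dt}A_+&=uQ_+-\dot I_+\le2A_++|\dot I_+|,\label{Ap}\\
\frac d{dt}A_-&=-uQ_--\dot I_-\le-\tfrac1{10}(Q_-+J_-)+g\le-\kappa A_-+g .\label{Am}
\end{align}

\medskip\noindent
\emph{Step 3. Characteristics that stay in the bump for a long time.} Choose $T_n\to+\infty$ so slowly that $2\le T_n\le n/2$ and $e^{2T_n}\varepsilon_n\to0$. By the mean value theorem there is $s_n\in[n-T_n,n-T_n+1]$ with $J_+(s_n)\le\varepsilon_n$. Let $q_n$ be the characteristic with $q_n(s_n)=z_+(s_n)$. At its starting point, $A_+=J_+(s_n)$ and $A_-\le E$. By \eqref{Ap} and \eqref{Am}, for $s_n\le t\le n+1$ and as long as $q_n$ stays in $W$,
\begin{equation}\label{gron}
A_+(t,q_n(t))\le2\varepsilon_ne^{2(T_n+1)},\qquad A_-(t,q_n(t))\le Ee^{-\kappa(t-s_n)}+\varepsilon_n .
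\end{equation}
The curve $q_n$ cannot leave $W$ through $z_+$, because there $\dot q_n\le\frac15<\dot z_+$. For large $n$ it cannot reach $z_-$ by time $n+1$ either. Indeed, the first bound in \eqref{gron} tends to $0$, whereas by \eqref{ab}
\[
A_+(t,z_-)\ge\int_{z_-}^{\xi}\rho_+\ge u^2(t,\xi)-u^2(t,z_-)\ge\Bigl(\frac{29}{30}\Bigr)^2-\frac1{25}>\frac12 .
\]
So $q_n$ stays in $W$ on $[s_n,n+1]$. Since $n-1-s_n\ge T_n-2$, \eqref{gron} implies
\begin{equation}\label{key}
\sup_{|t-n|\le1}(A_++A_-)(t,q_n(t))\longrightarrow0\qquad\text{as }n\to\infty .
\end{equation}

\medskip\noindent
\emph{Step 4. Conclusion.} The following limits are taken as $n\to\infty$, uniformly for $|t-n|\le1$. By \eqref{dist} and \eqref{key},
\[
2u^2(t,q_n)=E-I_+-I_--(A_++A_-)(t,q_n)\longrightarrow E-I_+^\infty-I_-^\infty .
\]
In view of \eqref{bounds}, $\dot q_n=u(t,q_n)$ therefore tends to a constant $c^*\ge\frac1{10}$. Then \eqref{locdist}, \eqref{AQ} and \eqref{key} give
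\begin{equation}\label{cvq}
u(t,\cdot+q_n(t))\longrightarrow\varphi_{c^*}\quad\text{in }H^1_{loc}(\R).
\end{equation}
For $t\in[n,n+1]$ we have $|q_{n+1}-q_n|\le4$, so \eqref{cvq} yields
\[
c^*\varphi(q_{n+1}-q_n)=u(t,q_{n+1})+o(1)=c^*+o(1).
\]
Hence $q_{n+1}-q_n\to0$ uniformly on $[n,n+1]$. Let $X$ be the glued curve for large $t$, extended to $\R$ as a $C^1$-function. For large $t$ it lies in $W(t)$, and $\dot X\to c^*$ by \eqref{glue}. Since translations act continuously on $H^1$, we may replace $q_n$ by $X$ in \eqref{cvq}.
\end{proof}

\section{Asymptotic stability results}\label{sec5}
Both theorems follow from orbital stability and the next statement.

\begin{proposition}\label{cond}
Let $N\ge1$, let $c_1<\dots<c_N$ be non zero and let $0<\theta\le\min_j|c_j|$. Let $0\le\epsilon\le\theta/32$, with $2\epsilon<c_{j+1}-c_j$ for $j<N$. Suppose that there are $C^1$-functions $\xi_j$ such that, for all $t\ge0$,
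\begin{equation}\label{orb}
|\dot\xi_j(t)-c_j|\le\epsilon,\qquad\Bigl\|u(t)-\sum_{j=1}^N\varphi_{c_j}(\cdot-\xi_j(t))\Bigr\|_{L^\infty}\le\epsilon .
\end{equation}
Then \eqref{weak} and \eqref{strong} hold for some $C^1$-functions $x_j:\R\to\R$ and some $c_j^*$ with $|c_j^*-c_j|\le\epsilon$.
\end{proposition}

\begin{proof}
The curves $\xi_j$ separate linearly in time, and $\epsilon<|c_j|/30$. So Proposition \ref{bump} applies, with a small $\nu$, to each $j$ with $c_j>0$, and after reflection to each $j$ with $c_j<0$. It provides $c_j^*$ and $x_j$, with $|x_j-\xi_j|\le2$ for large $t$. Thus $c_j^*=\lim\xi_j(t)/t$ and $|c_j^*-c_j|\le\epsilon$. Since $u(t)$ is bounded in $H^1$, the local convergence implies \eqref{weak}.

By reflection, it suffices to prove \eqref{strong} on $\{x>\theta t\}$. Let $c_{k+1},\dots,c_N$ be the positive speeds, and fix $K_0>0$ with $e^{-K_0}\sum_j|c_j|\le\theta/32$. For large $t$, \eqref{orb} shows that $u\le\theta/16$ on each of the gaps
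\[
[\theta t/2,\ \xi_{k+1}-K_0],\qquad[\xi_j+K_0,\ \xi_{j+1}-K_0]\quad(k<j<N),\qquad[\xi_N+K_0,+\infty).
\]
If no speed is positive, we use instead the single gap $[\theta t/2,+\infty)$. Lemma \ref{gap} applies to every gap with $\sigma=\theta/4$.

Let $K>0$. For large $t$, the half-line $\{x>\theta t\}$ is covered by the intervals $\{|x-\xi_j|\le K_0+K\}$, $j>k$, and by the gaps shortened by $K$ at each finite end. On the former, the difference in \eqref{strong} tends to $0$ in $H^1$ by Proposition \ref{bump}. On the latter, the sum of peakons has $H^1$-norm $O(e^{-K})$, and $u$ is controlled by Lemma \ref{gap}. We conclude by letting $t\to+\infty$ and then $K\to+\infty$.
\end{proof}

\subsection{Asymptotic stability of a peakon}
It remains to check \eqref{orb}. The first half of the next proof is the argument of Constantin and Strauss \cite{CS}, included for completeness.

\begin{lemma}\label{orbital}
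There are absolute constants $\delta_0,C_0>0$ such that, if $\delta:=\|u(0)-\varphi\|_{H^1}\le\delta_0$, then some $C^1$-function $\xi$ satisfies
\[
|\dot\xi(t)-1|+\|u(t)-\varphi(\cdot-\xi(t))\|_{L^\infty}\le C_0\sqrt\delta\qquad\text{for all }t\ge0 .
\]
\end{lemma}

\begin{proof}
Integrating $2u^2u_x$, we find that at every point $(t,x)$
\begin{equation}\label{Fid}
F-\tfrac43u^3(t,x)=\int_{-\infty}^xu\rho_-+\int_x^{+\infty}u\rho_+ .
\end{equation}
Let $b=u(0,0)=1+O(\delta)$. Since $\varphi\pm\varphi'=0$ for $\pm x>0$, we have $D_\pm(0,0)=O(\delta^2)$. Hence \eqref{dist} and \eqref{Fid} give
\[
E=2b^2+O(\delta^2),\qquad F=\tfrac43b^3+O(\delta^2).
\]
For small $\delta_0$ we get $|u|\le2$ and $F>0$, so $u(t)$ has a positive maximum $M=M(t)$. At a maximum point, \eqref{Fid} and \eqref{dist} yield $F-\frac43M^3\le M(E-2M^2)$. It follows that
\[
\tfrac23(M-b)^2(M+2b)=\tfrac23M^3-2b^2M+\tfrac43b^3=O(\delta^2).
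\]
Thus $M=1+O(\delta)$ and $E-2M^2=O(\delta)$, uniformly in $t$.

For $n\in\mathbb N$, let $q_n$ be the characteristic that passes at time $n$ through a maximum point of $u(n)$. Along it, $S=D_-+D_+=E-2u^2$ satisfies $S(n)=O(\delta)$ and, by \eqref{char}, $|\dot S|\le2S$. So $S=O(\delta)$ for $|t-n|\le1$, $t\ge0$. For these times, \eqref{dist} and the continuity of $u(t,q_n(t))$ give
\[
\dot q_n=u(t,q_n)=1+O(\delta),\qquad\|u(t)-\varphi(\cdot-q_n)\|_{L^\infty}=O(\sqrt\delta).
\]
Evaluating the last bound at $q_{n+1}$, we get $\varphi(q_{n+1}-q_n)=1+O(\sqrt\delta)$ on $[n,n+1]$, and so $q_{n+1}-q_n=O(\sqrt\delta)$ there. By \eqref{glue}, and because $\varphi$ is Lipschitz, we can take for $\xi$ the glued curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $\eta=\min\{2^{-10},\delta_0,(32C_0)^{-2}\}$. Replacing $u$ by $c^{-1}u(t/c,x)$ and $\theta$ by $\theta/c$, we may assume $c=1$. Then \eqref{small} reads $\delta\le\eta\theta^2$, and Lemma \ref{orbital} gives \eqref{orb} with $N=1$ and $\epsilon=C_0\sqrt\delta\le\theta/32$. Proposition \ref{cond} completes the proof.
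\end{proof}

\subsection{Asymptotic stability of well-ordered trains of antipeakons and peakons}
We use the orbital stability theorem of El Dika and Molinet in the following form.\footnote{See Theorem 1.2 and Lemma 3.1 of \cite{EM2}. As noted in \cite{M1} and \cite[Section 5.2]{M2}, the orthogonality condition that defines the curves must be mollified in order to obtain their $C^1$-regularity.}

\begin{theorem}[\cite{EM2}]\label{EM}
Let $c_1<\dots<c_k<0<c_{k+1}<\dots<c_N$ and $\epsilon>0$. There are $\delta_1,L_0>0$ such that, if $u_0\in Y$ satisfies Hypothesis \ref{hyp} and \eqref{smalltrain}, then there are $C^1$-functions $\xi_j$ with
\[
|\dot\xi_j(t)-c_j|\le\epsilon,\qquad\Bigl\|u(t)-\sum_{j=1}^N\varphi_{c_j}(\cdot-\xi_j(t))\Bigr\|_{H^1}\le\epsilon\qquad\text{for all }t\ge0 .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{train}]
We may decrease $\epsilon$ so that $\epsilon\le\theta/32$ and $2\epsilon<c_{j+1}-c_j$ for all $j<N$. Theorem \ref{EM} gives \eqref{orb}, and Proposition \ref{cond} applies. Since $|c_j^*-c_j|\le\epsilon$, the speeds $c_j^*$ have the same order and the same signs as the $c_j$.
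\end{proof}

\begin{thebibliography}{99}
\bibitem{B} L. Brandolese, \emph{Local-in-space criteria for blowup in shallow water and dispersive rod equations}, Comm. Math. Phys. 330 (2014), 401--414.
\bibitem{CH} R. Camassa and D. Holm, \emph{An integrable shallow water equation with peaked solitons}, Phys. Rev. Lett. 71 (1993), 1661--1664.
\bibitem{CLLW} R. M. Chen, Y. Lan, Y. Liu and Z. Wang, \emph{Asymptotic stability of smooth solitons and multi-solitons for the Camassa-Holm equation}, arXiv:2601.17793.
\bibitem{CQ} Y. Chen and Z. Qiao, \emph{Orbital stability of peakons for the $b$-family of equations}, arXiv:2612.21373.
\bibitem{C} A. Constantin, \emph{Existence of permanent and breaking waves for a shallow water equation: a geometric approach}, Ann. Inst. Fourier 50 (2000), 321--362.
\bibitem{CS} A. Constantin and W. Strauss, \emph{Stability of peakons}, Comm. Pure Appl. Math. 53 (2000), 603--610.
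\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.
\bibitem{ET} J. Eckhardt and G. Teschl, \emph{On the isospectral problem of the dispersionless Camassa-Holm equation}, Adv. Math. 235 (2013), 469--495.
\bibitem{EM1} K. El Dika and L. Molinet, \emph{Stability of multipeakons}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 1517--1532.
\bibitem{EM2} K. El Dika and L. Molinet, \emph{Stability of multi antipeakon-peakons profile}, Discrete Contin. Dyn. Syst. Ser. B 12 (2009), 561--577; arXiv:0910.2972.
\bibitem{MM} Y. Martel and F. Merle, \emph{Asymptotic stability of solitons for subcritical generalized KdV equations}, Arch. Ration. Mech. Anal. 157 (2001), 219--254.
\bibitem{M1} L. Molinet, \emph{A Liouville property with application to asymptotic stability for the Camassa-Holm equation}, Arch. Ration. Mech. Anal. 230 (2018), 185--230.
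\bibitem{M2} L. Molinet, \emph{Asymptotic stability for some non positive perturbations of the Camassa-Holm peakon with application to the antipeakon-peakon profile}, arXiv:1804.06230.
\bibitem{M3} L. Molinet, \emph{A rigidity result for the Holm-Staley $b$-family of equations with application to the asymptotic stability of the Degasperis-Procesi peakon}, hal-01885442.
\bibitem{NP} F. Natali and D. E. Pelinovsky, \emph{Instability of $H^1$-stable peakons in the Camassa-Holm equation}, J. Differential Equations 268 (2020), 7342--7363.
\bibitem{P} J. M. Palacios, \emph{Asymptotic stability of peakons for the Novikov equation}, arXiv:2001.01611.
\bibitem{W} E. Wahl\'en, \emph{Global existence of weak solutions to the Camassa-Holm equation}, Int. Math. Res. Not. (2006), Art. ID 28976.
\end{thebibliography}

\end{document}
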